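# Transience implies inadmissibility: a finite-sample Stein phenomenon for prediction in general models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider predicting m future observations from n past ones under Kullback–Leibler loss, in an arbitrary dominated model with an improper prior. Suppose the Bayes predictive density has finite risk and Eaton's Markov chain is irreducible and transient. We prove that it is then strictly dominated, at every parameter value, by an admissible generalized Bayes predictive density. In particular, whenever the Fisher manifold is complete and has a Green function, the Jeffreys predictive density is inadmissible at every sample size at which it has finite risk. For general models this was known only asymptotically. We also prove a conjecture of Boisbunon and Maruyama, give two converse theorems, and characterize admissibility for a broad class of priors for Poisson processes with different durations.

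## 1. Introduction

When can a shrinkage prior improve the predictive density given by a default prior? Komaki [17] gave an asymptotic answer: the Jeffreys prior can be improved to order n⁻² if the Fisher manifold has a Green function. He noted that asymptotic domination need not give exact domination, and that "further studies that bridge asymptotic and exact theories are required".

Exact results have been obtained one class of models at a time.

* **Normal means.** Domination is due to Komaki [15] and George, Liang and Xu [11]. Brown, George and Xu [5] gave sufficient conditions for admissibility.
* **Poisson means.** Komaki proved domination and admissibility for equal durations [16], and domination for different durations [18]. Li and Komaki [20] extended domination to superharmonic priors.
* **Gamma scales.** Li and Komaki [21] recently proved domination in dimension d ≥ 3, using the beta–gamma decomposition.
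* **Normal means with unknown variance.** The best equivariant predictive density is inadmissible for d ≥ 3 (Kato [14]), and for d = 1, 2 with n = 2 observations (Boisbunon and Maruyama [3]). The latter authors conjectured the same for all n > 2.
* **Infinitely divisible location models.** Takanashi and McAlinn [24] state a recurrence criterion for the Lebesgue prior with one observation.

These results parallel Brown's theorem [4], which links admissibility of estimators of a normal mean to recurrence of a diffusion. For arbitrary models, Eaton [7] proved one direction: recurrence of a certain Markov chain implies almost-admissibility of formal Bayes rules in quadratically regular decision problems.

We prove the opposite direction for prediction in arbitrary models (Theorem 1), and deduce the finite-sample form of Komaki's existence theorem (Theorem 2). Theorems 3 and 4 give converses.

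## 2. Setting and results

All spaces are standard Borel. Given θ ∈ Θ, the data x and the future y are independent. They have jointly measurable densities $p_\theta(x)$ and $p_\theta(y)$, possibly from different families, with respect to σ-finite measures dx and dy. Write $P_\theta$ for the law of x. The risk of a predictive density q is
$$R(\theta,q)=E_\theta\log\frac{p_\theta(y)}{q(y\mid x)}\in[0,\infty].$$
We call q admissible if no predictive density has risk at most that of q everywhere and smaller somewhere.

For a σ-finite measure ν on Θ put
$$M_\nu(x)=\int p_\theta(x)\,d\nu,\qquad M_\nu(x,y)=\int p_\theta(x)p_\theta(y)\,d\nu,\qquad \hat p_\nu(y\mid x)=\frac{M_\nu(x,y)}{M_\nu(x)}.$$
Fix a σ-finite prior π. Write $dM=M_\pi(x)\,dx$ and $R_\pi(\theta)=R(\theta,\hat p_\pi)$. We use three assumptions.

**(A1)** $0<M_\pi(x)<\infty$ for almost every x, and $R_\pi(\theta)<\infty$ for every θ. (A set that is null for all $P_\theta$ may first be removed from the sample space.)

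**(A2)** If $P_\theta(A)\in\{0,1\}$ for π-almost every θ, then A or its complement is M-null.

**(A3)** There are a sufficient statistic z = z(x,y), meaning $p_\theta(x)p_\theta(y)=k_\theta(z)\ell(x,y)$, and a constant κ > 0 such that
$$E_\theta\big(u(x)-\tilde u(z)\big)^2\ge\kappa\operatorname{Var}_\theta u(x)$$
for all θ and all square-integrable $u(x)$ and $\tilde u(z)$.

Assumption (A2) holds if the $P_\theta$ are mutually absolutely continuous. It also holds if Θ is connected, π has full support, and $\theta\mapsto P_\theta$ is continuous in total variation. Assumption (A3) is automatic for the usual sampling schemes.

**Lemma 1.** *(A3) holds in the following cases.*

1. *x and y consist of n and m i.i.d. observations from any model. Here κ = m/(n+m).*
2. *$x_i=X_i(r_i)$ and $y_i=X_i(r_i+s_i)-X_i(r_i)$, where $r_i,s_i>0$, the $X_1,\dots,X_d$ are independent Lévy processes under each θ, and x+y is sufficient. Here $\kappa=\min_i s_i/(r_i+s_i)$.*

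Case 2 includes the Poisson model of [18], the normal model and the gamma model.

*Eaton's chain* moves from x by drawing θ from the posterior and then x′ from $P_\theta$. This is the sample-space version, due to Hobert and Robert [13], of the chain in [7]; see also [8]. It is symmetric with respect to M, with Dirichlet form
$$\mathcal E(u)=\int\operatorname{Var}_\theta u(x)\,d\pi(\theta).$$
Assumption (A2) says that it is irreducible.

A function a(x) ≥ 0 is a *Hardy weight* if
$$\int a u^2\,dM\le\mathcal E(u)\qquad\text{for all }u\in L^2(M).$$
Since $\mathcal E(u)\le\int u^2dM$, we may take a ≤ 1.

The chain is *transient* if it has a strictly positive Hardy weight. It is *recurrent* if there are $u_k\in L^2(M)$ with $0\le u_k\le1$, $u_k\to1$ a.e. and $\mathcal E(u_k)\to0$. These are the standard notions in analytic form [10]. By Lemma 2 below, exactly one holds.

**Theorem 1.** *Assume (A1)–(A3), and suppose Eaton's chain is transient. Let a be any Hardy weight and 0 < c < κ. Then there is a σ-finite prior ν, with $0<M_\nu(x)<\infty$ a.e., such that $\hat p_\nu$ is admissible and*
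$$R(\theta,\hat p_\nu)<R(\theta,\hat p_\pi)-c\,E_\theta a(x)\qquad\text{for every }\theta\in\Theta .$$

For smooth models, transience follows from the geometry. Suppose that:

* Θ is a connected manifold, and $\theta\mapsto\sqrt{p_\theta}$ is $C^1$ into $L^2(dx)$;
* the Fisher information of x is ng, where g is a smooth complete Riemannian metric;
* π has a smooth positive density ϱ with respect to the volume of g.

The Jeffreys prior is ϱ = 1. Let $L=\Delta_g+\nabla\log\varrho\cdot\nabla$. The weighted manifold is *non-parabolic* if L has a positive Green function, or equivalently a nonconstant positive superharmonic function [12].

**Theorem 2.** *In this setting assume (A1) and (A3). If the weighted manifold is non-parabolic, then Eaton's chain is transient and Theorem 1 applies. Moreover, if h > 0 is $C^2$ and $0\le W\le\min(B,-Lh/h)$ for a constant B, then $E_\pi[W\mid x]/(n+B)$ is a Hardy weight.*

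For i.i.d. sampling and any ε > 0, we thus obtain an admissible generalized Bayes rule whose gain at every θ is at least
$$(1-\varepsilon)\,\frac{m}{(n+m)(n+B)}\;E_\theta E_\pi[W\mid x].\tag{1}$$
For comparison, when m = 1 and π is the Jeffreys prior, the asymptotic gain of the prior h²π is $2n^{-2}(-Lh/h)$ [17].

Theorem 2 covers every complete, simply connected Fisher manifold of nonpositive curvature and dimension at least three. One example is the Dirichlet family with three or more parameters [19]. Completeness cannot be dropped. The trinomial Fisher manifold has a Green function, but its Jeffreys prior is proper and gives an admissible rule.

Group models need no differentiability.

**Corollary 1.** *Let Θ be a connected Lie group acting on the sample space, with $P_\theta=\theta P_e$ continuous in total variation. Let π be right Haar measure, and assume (A1) and (A3). Unless the group has polynomial volume growth of degree at most two, Theorem 1 applies.*

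*In particular, under (A1) and i.i.d. sampling, the best equivariant predictive density is inadmissible in every location family on ℝᵈ with d ≥ 3, and in every location–scale family on ℝᵈ with d ≥ 1.*

**Corollary 2 (the Boisbunon–Maruyama conjecture).** *For $N_d(\mu,\sigma^2I)$ with μ and σ unknown, and all d ≥ 1, n ≥ 2, m ≥ 1, the best equivariant predictive density is strictly dominated by an admissible generalized Bayes predictive density. Bound (1) holds with*
$$W=\frac{d^2\sigma^2}{4(|\mu|^2+2d\sigma^2)},\qquad B=\frac d8 .$$

Transience has an exact decision-theoretic characterization.

**Theorem 3.** *Under (A1)–(A3), Eaton's chain is transient if and only if $\hat p_\pi$ is dominated by a predictive density q with $q\le C\hat p_\pi$ for some constant C.*

Section 6 shows by example that recurrence alone does not exclude unbounded improvements. It does so under a uniformity condition, analogous to Brown's boundedness condition.

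Partition Θ into measurable cells $\Theta_v$, indexed by the vertices of a connected graph of bounded degree with graph distance ρ. Write v(θ) for the cell of θ, and $\pi_v=\pi(\Theta_v)$. Consider:

**(U1)** $0<\pi_v<\infty$, and $\pi_v\le C\pi_{v'}$ for all neighbours v, v′.

**(U2)** $\int\min(p_\theta,p_{\theta'})\,dx\ge\delta>0$ whenever $\rho(v(\theta),v(\theta'))\le1$.

**(U3)** Some statistic $\hat v(x)$ satisfies $\sup_\theta E_\theta e^{t\rho(\hat v,v(\theta))}<\infty$ for all t > 0.

**Theorem 4.** *Under (A1), (A3) and (U1)–(U3), $\hat p_\pi$ is admissible if and only if the network with edge conductances $\pi_v+\pi_{v'}$ is recurrent.*

**Corollary 3.** *Let $x_i\sim\mathrm{Poi}(r_i\lambda_i)$ and $y_i\sim\mathrm{Poi}(s_i\lambda_i)$ be independent, with arbitrary durations $r_i,s_i>0$. Define cells by $v_i(\lambda)=\lfloor\sqrt{r_i\lambda_i}\rfloor$ on the lattice $\mathbb N_0^d$. For every prior satisfying (U1), admissibility is equivalent to recurrence of the network. In particular, the prior*
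$$\Big(\sum_i\lambda_i/\gamma_i\Big)^{-\alpha}\prod_i\lambda_i^{\beta_i-1}\,d\lambda,\qquad \beta_i,\gamma_i>0,\quad \alpha<\beta_\bullet:=\sum_i\beta_i,$$
*gives an admissible predictive density if and only if $\alpha\ge\beta_\bullet-1$.*

Hence the predictive density proposed in [18], which has $\alpha=\beta_\bullet-1$, is admissible for all durations. The Jeffreys predictive density is admissible exactly when d ≤ 2.

The prior ν in Theorem 1 comes from a variational principle and may depend on the design. We do not claim a closed form for it, or that the Green prior itself dominates at every sample size.

## 3. Preliminaries

**Proof of Lemma 1.** This is the classical maximal-correlation bound; compare [6].

In case 1, let z be the unordered sample of size N = n+m. Put $U=u(x)$ and $V=\tilde u(z)$. The Hoeffding decomposition of the symmetric statistic V gives numbers $\sigma_j^2\ge0$ with
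$$\operatorname{Var}V=\sum_{j\ge1}\binom Nj\sigma_j^2,\qquad \operatorname{Var}E[V\mid x]=\sum_{j\ge1}\binom nj\sigma_j^2\le\frac nN\operatorname{Var}V .$$
Hence $\operatorname{Cov}(U,V)^2\le(n/N)\operatorname{Var}U\operatorname{Var}V$. Minimizing over Var V gives
$$E(U-V)^2\ge\operatorname{Var}(U-V)\ge(1-n/N)\operatorname{Var}U.$$

In case 2, cut each interval $[0,r_i+s_i]$ into N equal parts. Treat the increment paths of the d processes on their j-th parts as one observation. These N observations are i.i.d., and z = x+y is a symmetric function of them. The vector x depends only on the first ⌈N(1−κ)⌉ of them. Apply the inequality above and let N → ∞. ∎

For an M-symmetric Markov kernel K, let
$$\mathcal E_K(u)=\tfrac12\iint(u(x)-u(x'))^2K(x,dx')\,dM(x).$$
On L²(M) this equals $\int u(u-Ku)\,dM$. Call K irreducible if $\mathcal E_K(1_A)=0$ forces A or its complement to be null. The next lemma is standard.

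**Lemma 2.** *An irreducible K is either recurrent or transient. If it is recurrent, every Hardy weight vanishes a.e. If it is transient, there is h with 0 < h < 1 and Kh < h a.e.*

*Proof.* The assertion about recurrence follows from Fatou's lemma.

Fix $b\in L^1(M)$ with 0 < b ≤ 1. Put $h_0=0$ and $h_{j+1}=(b+Kh_j)/(1+b)$. The $h_j$ are integrable. They increase to a function h with 0 < h ≤ 1 and $h-Kh=b(1-h)$. From $h_j\le h_{j+1}$ we get
$$\mathcal E_K(h_j)\le\int bh_j(1-h_j)\,dM.$$
If h = 1 a.e., this proves recurrence.

Otherwise use $K(1-h)=(1+b)(1-h)$. It shows that the chain cannot leave {h = 1}, so that set is null by irreducibility. Thus Kh < h a.e. Integrating
$$2u(x)u(x')\le u(x)^2\frac{h(x')}{h(x)}+u(x')^2\frac{h(x)}{h(x')}$$
shows that 1 − Kh/h is a strictly positive Hardy weight. ∎

We use three further elementary facts.

**Entropy bounds.** The function $\Lambda(s,t)=s\log(s/t)-s+t$ is nonnegative and lower semicontinuous on $[0,\infty)^2$, with the usual conventions. For s,t > 0,
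$$(\sqrt s-\sqrt t)^2\le\Lambda(s,t)\le C\big(1+|\log(s/t)|\big)(\sqrt s-\sqrt t)^2.\tag{2}$$
The lower bound also holds on the boundary.

**Overlap.** If $\int\min(p_\theta,p_{\theta'})\,dx\ge\delta$, then
$$\delta\,(E_\theta u-E_{\theta'}u)^2\le2\operatorname{Var}_\theta u+2\operatorname{Var}_{\theta'}u.\tag{3}$$
To see this, integrate $(s-t)^2\le2(u-s)^2+2(u-t)^2$ against the minimum of the densities, with s and t the two means.

**Midpoints.** Suppose $R(\cdot,q)\le R(\cdot,q_0)<\infty$, and put $\bar q=(q+q_0)/2$. Then $R(\cdot,\bar q)\le R(\cdot,q_0)$ by convexity. *If equality holds π-a.e., then q and $q_0$ have the same risk everywhere.* Indeed, strict convexity gives $q=q_0$ a.e. on $\{M_\pi(x,y)>0\}$. This set has probability one under every θ, because $R_\pi(\theta)<\infty$.

## 4. Proof of Theorem 1

It suffices to treat a strictly positive Hardy weight a and to obtain a gain of at least (κ−ε)w, where 0 < ε < κ is arbitrary and
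$$w(\theta)=E_\theta a(x)\in(0,1].$$
The stated strict inequality then follows on replacing a by $(1-\eta)a+\eta a_0$. Here $a_0$ is a strictly positive Hardy weight, and η, ε > 0 satisfy (κ−ε)(1−η) ≥ c.

Write $\mu(f)=\int f\,d\mu$. Choose a measure $\nu_0$ equivalent to π with $\nu_0(1+R_\pi)<\infty$. Define sets of measures
$$\mathcal N=\{\nu\ge\nu_0:\nu(w)<\infty\},\qquad \mathcal N_0=\{\nu\ge\nu_0:\nu(1+R_\pi)<\infty\}\subset\mathcal N .$$
Let ‖ν−ν′‖ be the total variation norm of wν − wν′. With this metric, 𝒩 is complete.

For ν ∈ 𝒩 we have $\int aM_\nu\,dx=\nu(w)<\infty$ and $M_\nu\ge M_{\nu_0}>0$ a.e. So $\hat p_\nu$ is defined. For any measure μ with $\mu(1+R_\pi)<\infty$, define the average gain
$$D(\mu,\nu)=\int\big[R_\pi(\theta)-R(\theta,\hat p_\nu)\big]\,d\mu\in[-\infty,\infty).$$

**Step 1. For fixed μ, D(μ,·) is upper semicontinuous on 𝒩.** We have
$$\iint a(x)\,|M_{\nu'}(x,y)-M_\nu(x,y)|\,dx\,dy\le\|\nu'-\nu\|,$$
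and likewise for the marginals of x. So every sequence $\nu_k\to\nu$ has a subsequence along which $\hat p_{\nu_k}\to\hat p_\nu$ a.e. Apply Fatou's lemma to
$$\int R(\theta,\hat p_{\nu_k})\,d\mu=\iiint p_\theta(x)\,\Lambda\big(p_\theta(y),\hat p_{\nu_k}(y\mid x)\big)\,dx\,dy\,d\mu .$$

**Step 2. The Bayes gain dominates the energy.** For $\mu\in\mathcal N_0$ put J(μ) = D(μ,μ). Aitchison's identity [1] reads
$$\int R(\theta,q)\,d\mu=\int R(\theta,\hat p_\mu)\,d\mu+\iint M_\mu(x)\,\Lambda(\hat p_\mu,q)\,dx\,dy.$$
It shows that
$$J(\mu)=\max_q\int[R_\pi-R(\cdot,q)]\,d\mu=\iint M_\mu(x)\,\Lambda(\hat p_\mu,\hat p_\pi)\,dx\,dy.\tag{4}$$

As in Brown [4], pass to square roots of marginals:
$$u(x)^2=\frac{M_\mu(x)}{M_\pi(x)},\qquad \tilde u^2=\frac{M_\mu(x,y)}{M_\pi(x,y)}\quad\text{on }\{M_\pi(x,y)>0\}.$$
By the factorization in (A3), $\tilde u$ is a function of z. Since μ is finite, $u\in L^2(M)$, and both functions are square-integrable under π-almost every θ.

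Now use (2), then (A3), then the Hardy inequality:
$$
\begin{aligned}
J(\mu)&\ge\iint\Big(\sqrt{M_\mu(x,y)}-u(x)\sqrt{M_\pi(x,y)}\Big)^2dx\,dy\\
&\ge\int E_\theta\big(\tilde u(z)-u(x)\big)^2d\pi\\
&\ge\kappa\,\mathcal E(u)\ \ge\ \kappa\int au^2\,dM\ =\ \kappa\,\mu(w).
\end{aligned}\tag{5}
$$

**Step 3. Relaxation.** For ν ∈ 𝒩 let
$$\bar J(\nu)=\inf\Big\{\liminf_k J(\nu_k):\ \nu_k\in\mathcal N_0,\ \nu_k\to\nu\Big\}.$$
This function is lower semicontinuous and finite at $\nu_0$. By (5), $\bar J(\nu)\ge\kappa\nu(w)$. Whenever $\bar J(\nu)<\infty$, a diagonal argument gives a sequence
$$\nu_k\in\mathcal N_0,\qquad\nu_k\to\nu,\qquad J(\nu_k)\to\bar J(\nu).\tag{6}$$

Let $\bar J(\nu)<\infty$, $\mu(1+R_\pi)<\infty$ and 0 < t < 1. Suppose either that s = 1, or that s = 1−t and $\mu\in\mathcal N_0$. We claim that
$$\bar J(s\nu+t\mu)\le s\bar J(\nu)+t\,D(\mu,s\nu+t\mu).\tag{7}$$
Take $\nu_k$ as in (6). Then $\nu_k'=s\nu_k+t\mu$ lies in $\mathcal N_0$ and tends to sν+tμ. By (4),
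$$J(\nu_k')=sD(\nu_k,\nu_k')+tD(\mu,\nu_k')\le sJ(\nu_k)+tD(\mu,\nu_k').$$
Let k → ∞ and use Step 1 to obtain (7).

**Step 4. Choice of the prior.** Ekeland's principle [9] states the following. Let Φ be a lower semicontinuous map from a complete metric space to [0,∞], not identically infinite, and let ε > 0. Then some point ν has Φ(ν) < ∞ and Φ(ν′) ≥ Φ(ν) − ε dist(ν,ν′) for all ν′.

Apply it to $\Phi(\nu)=\bar J(\nu)-\kappa\nu(w)$ on 𝒩. We obtain ν with $\bar J(\nu)<\infty$ and
$$\bar J(\nu')-\bar J(\nu)\ge\kappa\,[\nu'(w)-\nu(w)]-\varepsilon\|\nu'-\nu\|\qquad\text{for all }\nu'\in\mathcal N.\tag{8}$$

**Step 5. Domination.** Fix any θ and take $\nu'=\nu+t\delta_\theta$. Then (7) and (8) give
$$D(\delta_\theta,\nu+t\delta_\theta)\ge(\kappa-\varepsilon)w(\theta).$$
Let t ↓ 0. By Step 1,
$$R_\pi(\theta)-R(\theta,\hat p_\nu)\ge(\kappa-\varepsilon)w(\theta).$$

**Step 6. Admissibility.** We verify Blyth's condition. Take $\nu_k$ as in (6), and put $\nu'=(1-t)\nu+t\nu_k$. By (7) and (8),
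$$(1-t)\bar J(\nu)+tD(\nu_k,\nu')\ \ge\ \bar J(\nu')\ \ge\ \bar J(\nu)-(\kappa+\varepsilon)\,t\,\|\nu_k-\nu\|.$$
Rearrange, divide by t and let t ↓ 0. Step 1 gives
$$D(\nu_k,\nu)\ge\bar J(\nu)-(\kappa+\varepsilon)\|\nu_k-\nu\|.$$
Hence the nonnegative numbers $J(\nu_k)-D(\nu_k,\nu)$ tend to zero.

Suppose $R(\cdot,q)\le R(\cdot,\hat p_\nu)$, and let $\bar q=(q+\hat p_\nu)/2$. Since $\nu_k\ge\nu_0$, (4) gives
$$0\le\int[R(\cdot,\hat p_\nu)-R(\cdot,\bar q)]\,d\nu_0\le\int[R(\cdot,\hat p_\nu)-R(\cdot,\bar q)]\,d\nu_k\le J(\nu_k)-D(\nu_k,\nu)\to0.$$
By the midpoint fact, q and $\hat p_\nu$ have the same risk everywhere. So $\hat p_\nu$ is admissible. ∎

## 5. From geometry to transience

**Proof of Theorem 2.** Assumption (A2) holds by continuity and connectedness.

For a compactly supported Lipschitz function f, integration by parts gives
$$\int Wf^2\,d\pi\le\int\langle\nabla h,\nabla(f^2/h)\rangle\,d\pi\le\int|\nabla f|^2\,d\pi.\tag{9}$$
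By completeness there are compactly supported cutoffs $\chi_j\uparrow1$ with $|\nabla\chi_j|\le1/j$. Applying (9) to $\chi_jf$ extends the inequality between its outer terms to every $f\in C^1\cap L^2(\pi)$.

Let $u\in L^2(M)$ be bounded, and put $f(\theta)=E_\theta u$. Then f is $C^1$. It lies in $L^2(\pi)$ because $f^2\le E_\theta u^2$. For a tangent vector ξ,
$$\partial_\xi f=2\int(u-f)\sqrt{p_\theta}\;\partial_\xi\sqrt{p_\theta}\,dx .$$
Cauchy–Schwarz now gives the Cramér–Rao inequality $|\nabla f|^2\le n\operatorname{Var}_\theta u$. Therefore
$$\int E_\pi[W\mid x]\,u^2\,dM=\int W\,\big(f^2+\operatorname{Var}_\theta u\big)\,d\pi\le(n+B)\,\mathcal E(u).$$
Both sides are continuous on L²(M), so the inequality holds for all $u\in L^2(M)$.

In the non-parabolic case, let h be the Green potential of a nonzero, smooth, compactly supported φ ≥ 0. Take W = φ/h. The resulting Hardy weight is nonzero, so the chain is transient by Lemma 2. ∎

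**Proof of Corollary 1.** Again (A2) holds. Suppose the chain is recurrent, with test functions $u_k$. Then $f_k(\theta)=E_\theta u_k$ lies in $L^2(\pi)$, takes values in [0,1], and tends to 1 pointwise.

Choose a relatively compact neighbourhood U of e on which $\int\min(p_e,p_s)\,dx\ge1/2$. By invariance, every pair θ, θs with s ∈ U satisfies the same bound. By (3) and right invariance of π,
$$\int\big(f_k(\theta s)-f_k(\theta)\big)^2d\pi(\theta)\le8\,\mathcal E(u_k)\qquad(s\in U).$$

Let φ be a smooth probability density with respect to left Haar measure ds, compactly supported in U. Put
$$F_k(\theta)=\int f_k(\theta s)\varphi(s)\,ds.$$
Then $F_k$ is smooth, lies in $L^2(\pi)$, and tends to 1 pointwise.

Fix a left-invariant metric, which is complete, with an orthonormal left-invariant frame $X_i$. Set $\varphi_i(s)=\partial_t\varphi(e^{-tX_i}s)|_{t=0}$. Since $\int\varphi_i\,ds=0$,
$$X_iF_k(\theta)=\int\big(f_k(\theta s)-f_k(\theta)\big)\varphi_i(s)\,ds.$$
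It follows that $\int|\nabla F_k|^2d\pi\le C\mathcal E(u_k)\to0$. Inequality (9) holds on any complete weighted manifold, so by Fatou's lemma every weight W allowed there vanishes. Thus the group, weighted by π, is parabolic.

The left-invariant diffusion with generator $L=\sum X_i^2$ is therefore recurrent, and so is the random walk obtained by sampling it at integer times. Baldi's theorem [2] says that a connected Lie group carries a recurrent random walk, not confined to a proper closed subgroup, only if it has polynomial growth of degree at most two. This proves the first assertion.

The two named cases do not need Baldi's theorem. The space ℝᵈ is non-parabolic for d ≥ 3. For the location–scale group, $d\pi=d\mu\,d\sigma/\sigma$. Use the left-invariant metric $(|d\mu|^2+d\tau^2)/\sigma^2$, where $\tau=\sqrt{2d}\,\sigma$. Then
$$L=\sigma^2\big(\Delta_\mu+\partial_\tau^2+\tau^{-1}\partial_\tau\big).$$
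The bracket is the Laplacian of $\mathbb R^{d+2}$ acting on functions that are radial in the last two coordinates. So an unknown scale counts as two extra dimensions. Explicitly,
$$h=(|\mu|^2+\tau^2)^{-d/4}\quad\text{satisfies}\quad-\frac{Lh}{h}=\frac{d^2\sigma^2}{4(|\mu|^2+\tau^2)}>0,\tag{10}$$
which rules out parabolicity. In both cases the right Haar prior gives the best equivariant predictive density [22]. ∎

**Proof of Corollary 2.** For n ≥ 2 the posterior is proper almost surely, and the predictive density is a multivariate Student density with finite risk. So (A1) holds. The metric used for (10) is the Fisher metric of $N_d(\mu,\sigma^2I)$. Apply Theorem 2 with (10), whose right side is at most d/8. ∎

## 6. Proof of Theorem 3

**Suppose the chain is transient.** Let $Tu(z)=E[u(x)\mid z]$, which by sufficiency does not depend on θ. Define a second Markov kernel by
$$K'u(x)=\int Tu(z(x,y))\,\hat p_\pi(y\mid x)\,dy.$$
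It is M-symmetric, because $\int u_1K'u_2\,dM=\int E_\theta[Tu_1\,Tu_2]\,d\pi$. By (A3),
$$\mathcal E_{K'}(u)=\int E_\theta(u-Tu)^2\,d\pi\ge\kappa\,\mathcal E(u).$$
So K′ is irreducible and transient. Take h from Lemma 2, put H = 1+h, and define
$$q(y\mid x)=\hat p_\pi(y\mid x)\,\frac{TH(z)}{K'H(x)}.$$
This is a probability density in y, and $q\le2\hat p_\pi$. By the conditional Jensen inequality, for every θ,
$$R_\pi(\theta)-R(\theta,q)=E_\theta\log TH-E_\theta\log K'H\ge E_\theta\log\frac H{K'H}>0.$$
Li and Komaki [21] use a similar Jensen step for the gamma model.

**Suppose the chain is recurrent.** Let $q\le C\hat p_\pi$ and $R(\cdot,q)\le R_\pi$. Put $\bar q=(q+\hat p_\pi)/2$ and $\psi=\bar q/\hat p_\pi-1$. Then ψ is bounded and ψ ≥ −1/2. Hence $\psi-\log(1+\psi)\ge c\psi^2$ for some c > 0. Since $E_\theta\log(1+\psi)\ge0$, we obtain
$$E_\theta\psi\ge cE_\theta\psi^2.$$
Also $\int\psi\,\hat p_\pi\,dy=0$ for almost every x.

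Let $d\Pi=p_\theta(x)p_\theta(y)\,dx\,dy\,d\pi$. For $u\in L^2(M)$ put $f=E_\theta u$ and $S=\int f^2\psi^2d\Pi<\infty$. We have $\int u^2\psi\,d\Pi=0$ and $\int(f-u)^2d\Pi=\mathcal E(u)$. Therefore
$$cS\le\int(f^2-u^2)\psi\,d\Pi=\int\big[2f(f-u)-(f-u)^2\big]\psi\,d\Pi\le2\sqrt{S\,\mathcal E(u)}+\tfrac12\mathcal E(u).$$
Along the recurrence sequence, S → 0 and f → 1. Fatou's lemma gives ψ = 0 Π-a.e. So q has the same risk as $\hat p_\pi$ everywhere. ∎

**Example: the bound on q is needed.** Let $F_0=8$ and $F_{k+1}=8e^{F_k}$. Under $\theta=k\in\mathbb N_0$, an observation equals k+1 with probability $1/F_k$, and equals k otherwise. Take n = m = 1 and $\pi(\{k\})=F_k$. Then (A1)–(A3) hold, and
$$\mathcal E(u)=\sum_k(1-1/F_k)\,(u(k+1)-u(k))^2.$$
So the chain is recurrent.

For each k, multiply $\hat p_\pi(k\mid k+1)$ by $e^{F_k}$, and remove the added mass from $\hat p_\pi(k+1\mid k+1)$. We have $M_\pi(k+1,k)\le1$ and $M_\pi(k+1,k+1)\ge F_{k+1}/2$. Thus the second probability loses at most a quarter of its value. At every θ = k, the risk falls by at least
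$$F_k^{-1}(1-F_k^{-1})\,F_k+\log(3/4)>1/2.$$

## 7. Proofs of Theorem 4 and Corollary 3

**Proof of Theorem 4.** Conditions (U1), (U2) and connectedness of the graph imply (A2). For a function f on the vertices, put
$$\|f\|^2=\sum_v\pi_vf(v)^2,\qquad \mathcal D(f)=\sum_{v\sim v'}(\pi_v+\pi_{v'})(f(v)-f(v'))^2.$$
By (U1) and bounded degree, $\mathcal D(f)\le C\|f\|^2$. Here and below, constants do not depend on f. The network is recurrent exactly when there are $f_k$ with $0\le f_k\le1$, $\|f_k\|<\infty$, $f_k\to1$ pointwise and $\mathcal D(f_k)\to0$ [10, 23].

*Necessity.* If $\hat p_\pi$ is admissible, Eaton's chain is recurrent by Theorem 1. Take its test functions $u_k$, and set
$$f_k(v)=\pi_v^{-1}\int_{\Theta_v}E_\theta u_k\,d\pi.$$
Then $\|f_k\|<\infty$ and $f_k\to1$. Average (3) over pairs of adjacent cells, and sum using (U1) and bounded degree. This gives $\mathcal D(f_k)\le C\mathcal E(u_k)\to0$.

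*Sufficiency.* Let 0 ≤ f ≤ 1 be nonzero with ‖f‖ < ∞. We first replace f by a function whose logarithm is Lipschitz. Put
$$\omega_j(v)=\max_{\rho(v,v')\le j}|f(v')-f(v)|.$$
Then $\omega_j(v)^2$ is at most j times the sum of the squared edge increments in the ball of radius j about v. By (U1) and bounded degree, there is A ≥ 1 such that
$$\|\omega_j\|^2\le A^j\,\mathcal D(f)\qquad(j\ge1).\tag{11}$$

Choose t with $e^{2t}=2A$, and define
$$F(v)=\sup_{v'}e^{-t\rho(v,v')}f(v').$$
Then F > 0, log F is t-Lipschitz, and $0\le F-f\le\sup_{j\ge1}e^{-tj}\omega_j$. By (11), $\|F-f\|^2\le\mathcal D(f)$. Hence ‖F‖ < ∞ and $\mathcal D(F)\le C\mathcal D(f)$.

Put $G(\theta)=F(v(\theta))^2$ and $H(x)=F(\hat v(x))^2$. Use (2), then (11) applied to F, then (U3):
$$\int\Lambda(G,H)\,d\Pi\le C\sum_{j\ge1}(1+2tj)\sup_\theta P_\theta\{\rho(\hat v,v(\theta))=j\}\,A^j\,\mathcal D(F)\le C\mathcal D(f).$$
The function G is Π-integrable. So is H, because $H\le2G+2\Lambda(G,H)$.

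Now suppose $R(\cdot,q)\le R_\pi$. Put $\bar q=(q+\hat p_\pi)/2$ and $\phi=\log(\bar q/\hat p_\pi)\ge-\log2$. Maximizing $G\phi-H(e^\phi-1)$ over real φ shows that
$$G\phi\le\Lambda(G,H)+H(e^\phi-1).$$
The last term has nonpositive Π-integral, because H depends only on x. Since $G(\theta)\ge f(v(\theta))^2$, we conclude that
$$0\le\int f(v(\theta))^2\,[R_\pi(\theta)-R(\theta,\bar q)]\,d\pi\le C\mathcal D(f).$$
Take $f=f_k$. Fatou's lemma gives $R(\cdot,\bar q)=R_\pi$ π-a.e., and the midpoint fact proves admissibility. ∎

**Proof of Corollary 3.** Assumption (A3) follows from Lemma 1. Put $\xi_i=\sqrt{r_i\lambda_i}$. The Hellinger affinity of two laws of x is $e^{-|\xi-\xi'|^2/2}$. Their overlap is at least half the squared affinity, which gives (U2).

The Chernoff bound and (2) give
$$P_\lambda\{|\sqrt{x_i}-\xi_i|\ge j\}\le2e^{-j^2}.$$
So (U3) holds with $\hat v_i=\lfloor\sqrt{x_i}\rfloor$.

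By (U1), $\pi_v\le C^{1+|v|}$. Together with $p_\lambda(x)\le e^{-|\sqrt x-\xi|^2}$, this gives $M_\pi(x)\le e^{C(1+|x|)}$. Integrating only over the cell (1,…,1) gives $M_\pi(x,y)\ge e^{-C(1+|x|+|y|)^2}$. These bounds imply (A1), so Theorem 4 applies.

The displayed prior has density comparable to $|\xi|^{-2\alpha}\prod_i\xi_i^{2\beta_i-1}$ in the coordinates ξ. Put $b=2(\beta_\bullet-\alpha)>0$. Then
$$\pi_v\asymp(1+|v|)^{-2\alpha}\prod_i(1+v_i)^{2\beta_i-1},\qquad\sum_{|v|\le N}\pi_v\asymp N^b.$$
In particular, (U1) holds.

If b ≤ 2, take $f_N(v)=\big(1-\log(1+|v|)/\log N\big)_+$. Summing over dyadic shells gives $\mathcal D(f_N)=O(1/\log N)$. So the network is recurrent.

If b > 2, choose ζ uniformly in $[1,2]^d$ and follow the monotone lattice path $t\mapsto\lfloor t\zeta\rfloor$, t ≥ 0. Away from the origin this path stays in a cone on which $\pi_v\asymp|v|^{b-d}$. It uses a given edge at distance about j with probability $O(j^{1-d})$. Its average is therefore a unit flow to infinity with energy at most
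$$C\sum_{j\ge1}j^{d-1}\,j^{2-2d}\,j^{d-b}=C\sum_{j\ge1}j^{1-b}<\infty.$$
A network carrying a unit flow of finite energy to infinity is transient [23, Chapter 2].

Thus admissibility is equivalent to b ≤ 2, that is, to $\alpha\ge\beta_\bullet-1$. ∎
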